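# A Short Proof That Smooth Bandit Strategies Can Be Verified Efficiently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Reichman and Shafer (2025) showed that a verifier helped by an untrusted prover can obtain an $\varepsilon$-optimal $\sigma$-smooth strategy for an $n$-arm bandit using $O\big(\frac{n\sigma}{\varepsilon^2}\log\frac{n\sigma}{\varepsilon}\log\frac1\varepsilon\big)$ nonadaptive queries. Their proof sorts the prover's errors into bins by magnitude and isolates one heavy bin. We give a simpler proof with no bins. The verifier runs a single loop, and in round $j$ it checks one random arm with a tolerance proportional to $j$. Soundness follows by double counting, and the only external tool is Hoeffding's inequality. All guarantees of the original theorem are kept, and the number of queries drops to $O\big(\frac{n\sigma}{\varepsilon^2}\log(2n\sigma)\big)$. The same argument gives a one-message protocol for verifying smooth Nash equilibria.

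## 1 Introduction

An agent with many available actions can rarely afford to try them all. It may buy estimates of their rewards from a better-equipped party, but it must then decide whether to believe those estimates. Christ, Reichman and Shafer (2025) modeled this situation as an interactive proof for a multi-armed bandit. Their main theorem says that checking is cheap when the agent wants a *smooth* strategy, one that gives each of the $n$ arms probability at most $\sigma$. About $n\sigma/\varepsilon^2$ pulls suffice to obtain a strategy within $\varepsilon$ of the best smooth one.

The difficulty is that a prover can cheat at many scales. It can misreport many arms slightly, or a few arms badly. The first kind of lie calls for precise checks, and the second calls for numerous checks. The verifier cannot afford checks that are both. The original proof therefore prepares a separate test for each scale, and shows that one of these tests works on its own.

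**Question 1.** *Can smooth strategies be verified without identifying the scale at which the prover cheats?*

We show that they can. The resulting proof is shorter, and the resulting verifier makes fewer queries.

## 2 Verification without bins: model and results

### 2.1 Our setting

We use the model of Christ et al. (2025). Both parties can pull the arms of an unknown bandit. After hearing from the prover, the verifier outputs a strategy or rejects. An honest prover should lead it to a nearly optimal smooth strategy, and no prover should be able to lead it to a poor one. Each requirement may fail with probability at most $1/3$. Section 5.1 gives the formal definitions.

### 2.2 Our contributions

1. **A simpler proof for bandits.** We reprove the main theorem of Christ et al. (2025, Section 5.2, "Verification for bandits") for all $n$, $\sigma$ and $\varepsilon$, with a single message, nonadaptive queries and polynomial running times (Theorem 1). Appendix A.1 contains the entire proof.

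2. **Fewer queries.** The factor $\log(n\sigma/\varepsilon)\log(1/\varepsilon)$ in the verifier's query complexity becomes $\log(2n\sigma)$. Christ et al. give a lower bound of $\Omega(n\sigma/\varepsilon^2)$ for $\sigma\ge 24/n$, so the remaining gap no longer depends on $\varepsilon$.

3. **A direct application to games.** Their upper bound for smooth Nash equilibria follows in a few more lines, also with fewer queries (Theorem 2). Their intermediate protocol, which repeats bandit verification and takes a median, is not needed.

### 2.3 Proof ideas

As in the original protocol, the prover reports a value for each arm. The verifier spot-checks the report and then optimizes against it. Let $\Delta_i$ be the error in the report for arm $i$. The reported value of a strategy $\pi$ is off by at most $\sum_i\pi_i\Delta_i$, which is linear in the errors.

We make the expected number of successful checks essentially linear in the errors too, by using *evenly spaced* tolerances. The number of tolerances that lie below $\Delta_i$ then measures $\Delta_i$, as the marks on a ruler do. Each check picks a uniformly random arm. So the expected number of checks that catch the prover is essentially proportional to the total error in excess of the smallest tolerance, however that error is divided among the arms. Smoothness forces this total to be large for any harmful report.

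This count replaces the partition into bins, the pigeonhole step that selects a bin, and the choice of how many arms to test for each bin. The cost is also easy to bound. The $j$-th check needs a number of pulls proportional to $1/j^2$, up to a logarithm, so the total is the tail of a convergent series.

## 3 Related work

Interactive proofs for learning were studied by Goldwasser, Rothblum, Shafer and Yehudayoff (2021), and smooth equilibria were introduced by Daskalakis, Golowich, Haghtalab and Shetty (2024). The closest work is Christ et al. (2025), which contains the only earlier proof of the bandit theorem that we know of. We keep their outline: the prover sends all its estimates, the verifier checks random arms and optimizes greedily, and the analysis distinguishes reports that misvalue some smooth strategy by about $\varepsilon/2$ from those that do not. The reduction from games to one bandit per player is also theirs. Our contribution is the schedule of checks and its analysis. We use none of their lemmas.

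Testing at geometrically spaced scales is known in property testing as Levin's economical work investment strategy (Levin, 1987; see Goldreich, 2017). Berman, Raskhodnikova and Yaroslavtsev (2014) saved a logarithmic factor in that strategy by adding the detection probabilities of all scales. We also add detection probabilities, and our saving of the factor $\log(1/\varepsilon)$ has the same cause as theirs.

The precision sampling method of Andoni, Krauthgamer and Onak (2011) estimates a sum by comparing its terms with uniformly random thresholds, so that a term is noticed with probability proportional to its size. Our schedule can be viewed as a deterministic version of that idea, which gives a worst-case bound on the number of pulls. Allowing the $j$-th estimate a failure probability of order $1/j^2$ is a standard device in bandit algorithms (e.g., Even-Dar, Mannor and Mansour, 2002).

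## 4 Preliminaries

Write $[n]=\{1,\dots,n\}$. A *strategy* is a probability vector $\pi\in[0,1]^n$. For $\sigma\in[1/n,1]$, it is *$\sigma$-smooth* if $\max_i\pi_i\le\sigma$. Logarithms inside $O(\cdot)$ are understood to be at least $1$. Arithmetic operations and uniform draws from $[n]$ count as single steps.

**Hoeffding's inequality** (Hoeffding, 1963). *If $Z$ is the average of $m$ i.i.d. random variables in $[0,1]$ with mean $\mu$, then $\mathbb P[|Z-\mu|>\alpha]\le 2e^{-2m\alpha^2}$ for every $\alpha>0$.*

## 5 Bandits

### 5.1 Definitions

**Definition 1 (Bandit).** An *$n$-arm bandit* consists of distributions $q_1,\dots,q_n$ on $[0,1]$, whose means form a vector $u\in[0,1]^n$. A *query*, or *pull*, of arm $i$ returns a fresh independent sample from $q_i$. A $\sigma$-smooth strategy $\pi$ is *$\varepsilon$-optimal* if $\pi'\cdot u\le\pi\cdot u+\varepsilon$ for every $\sigma$-smooth $\pi'$.

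**Definition 2 (Bandit verification).** A verifier $V$ and a prover $P$ receive $(n,\sigma,\varepsilon)$ and may query the same bandit. They *verify $\varepsilon$-optimal $\sigma$-smooth strategies* if the following hold for every bandit.

- **Completeness.** When it interacts with $P$, the verifier outputs an $\varepsilon$-optimal $\sigma$-smooth strategy with probability at least $2/3$.
- **Soundness.** When it interacts with any prover, even an unbounded one that knows the bandit, with probability at least $2/3$ the verifier either rejects or outputs an $\varepsilon$-optimal $\sigma$-smooth strategy.

### 5.2 Protocol for verifying smooth bandit strategies

> **Protocol 1.** Verification with evenly spaced tolerances.
>
> **Assumptions:**
> - $n\in\mathbb N$; $\sigma\in[1/n,1]$; $\varepsilon\in(0,1)$.
> - $s=\lceil 2n\sigma\rceil$; $T=\lceil 12s/\varepsilon\rceil$.
>
> **Prover:**
> 1. Pull each arm $\lceil 512\ln(12n)/\varepsilon^2\rceil$ times.
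> 2. Send $\tilde u\in[0,1]^n$, where $\tilde u_i$ is the average reward of arm $i$, rounded down to a multiple of $\varepsilon/32$.
>
> **Verifier:**
> 1. In each round $j=s,s+1,\dots,T$, draw an arm $i_j\in[n]$ independently and uniformly. Pull it $\lceil (T/j)^2\ln(4j)\rceil$ times, and let $\hat u_j$ be the average reward.
> 2. Reject if the message is malformed, or if $|\hat u_j-\tilde u_{i_j}|>2j/T$ in some round $j$.
> 3. Otherwise, output a $\sigma$-smooth strategy $\pi_V$ that maximizes $\pi_V\cdot\tilde u$.

**Theorem 1 (Bandit verification).** *For all $n\in\mathbb N$, $\sigma\in[1/n,1]$ and $\varepsilon\in(0,1)$, Protocol 1 verifies $\varepsilon$-optimal $\sigma$-smooth strategies. Moreover:*

- *The only communication is one message of $O(n\log(1/\varepsilon))$ bits from $P$ to $V$.*
- *$P$ makes $O(n\log(2n)/\varepsilon^2)$ nonadaptive queries.*
- *$V$ makes $O(n\sigma\log(2n\sigma)/\varepsilon^2)$ nonadaptive queries.*
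- *Both parties run in time $\mathrm{poly}(n,1/\varepsilon)$.*

These query bounds imply the original ones, which are $O(n\log(n/\varepsilon)/\varepsilon^2)$ for $P$ and $O(n\sigma\log(n\sigma/\varepsilon)\log(1/\varepsilon)/\varepsilon^2)$ for $V$. We prove Theorem 1 in Appendix A.1. Christ et al. word their theorem in terms of their own protocol, and Appendix A.2 notes that our count applies to their verifier as well.

## 6 Games

### 6.1 Definitions

**Definition 3 (Smooth equilibrium).** A *game* with $k$ players and $n$ actions gives each player a payoff function $[n]^k\to[0,1]$. A *profile* $\pi=(\pi_1,\dots,\pi_k)$ lists one strategy per player. A query specifies a profile, and returns the payoffs at actions drawn independently from its strategies.

Given a profile $\pi$, let $v^\ell_a$ be the expected payoff of player $\ell$ when it plays action $a$ and the others follow $\pi$. The *gain* of player $\ell$ is
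$$g_\ell=\max_{\rho\ \sigma\text{-smooth}}(\rho-\pi_\ell)\cdot v^\ell .$$
The profile is a *strong $\varepsilon$-approximate $\sigma$-smooth Nash equilibrium* if every $\pi_\ell$ is $\sigma$-smooth and every $g_\ell\le\varepsilon$.

**Definition 4 (Equilibrium verification).** Both parties receive the parameters and a profile $\pi$, and may query the game. They *verify such equilibria with slackness $\eta$* if the following hold.

- **Completeness.** If $\pi$ is a strong $\varepsilon$-approximate $\sigma$-smooth equilibrium, then the honest prover makes $V$ accept with probability at least $2/3$.
- **Soundness.** If $\pi$ is not a strong $(\varepsilon+\eta)$-approximate $\sigma$-smooth equilibrium, then for every prover, $V$ rejects with probability at least $2/3$.

### 6.2 Protocol for verifying smooth equilibria

When the other players follow $\pi$, player $\ell$ faces a bandit with mean vector $v^\ell$. One game query simulates one pull of this bandit.

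> **Protocol 2.** Verification of a profile $\pi$.
>
> 1. Run Protocol 1 on the bandits of all $k$ players in parallel. Use $\eta/2$ in place of $\varepsilon$, and use $\ln(12kn)$ and $\ln(4kj)$ in place of $\ln(12n)$ and $\ln(4j)$. Let $\tilde v^\ell$ be the report for player $\ell$.
> 2. Reject if some run rejects, or if some $\pi_\ell$ is not $\sigma$-smooth.
> 3. Compute each gain with $\tilde v^\ell$ in place of $v^\ell$, and call the result $\tilde g_\ell$. Accept if and only if $\tilde g_\ell\le\varepsilon+\eta/2$ for all $\ell$.

**Theorem 2 (Equilibrium verification).** *For all $k,n\in\mathbb N$, $\sigma\in[1/n,1]$ and $\varepsilon,\eta\in(0,1)$, Protocol 2 verifies strong $\varepsilon$-approximate $\sigma$-smooth Nash equilibria with slackness $\eta$. It uses one message of $O(kn\log(1/\eta))$ bits. The prover makes $O(kn\log(2kn)/\eta^2)$ queries, and the verifier makes $O(kn\sigma\log(2kn\sigma)/\eta^2)$ queries. Both are nonadaptive and run in time $\mathrm{poly}(k,n,1/\eta)$.*

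We prove Theorem 2 in Appendix B.

## 7 Conclusion

With evenly spaced tolerances, one count handles lies of every magnitude. For bandits, a factor of $\log(2n\sigma)$ still separates our upper bound from the lower bound of Christ et al. We have not addressed whether that factor is necessary.

## References

A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. *FOCS*, 2011. arXiv:1011.1263.

P. Berman, S. Raskhodnikova and G. Yaroslavtsev. $L_p$-testing. *STOC*, 2014.

M. Christ, D. Reichman and J. Shafer. Protocols for verifying smooth strategies in bandits and games. *NeurIPS*, 2025. arXiv:2507.10567.

C. Daskalakis, N. Golowich, N. Haghtalab and A. Shetty. Smooth Nash equilibria: Algorithms and complexity. *ITCS*, 2024.

E. Even-Dar, S. Mannor and Y. Mansour. PAC bounds for multi-armed bandit and Markov decision processes. *COLT*, 2002.

O. Goldreich. *Introduction to Property Testing*. Cambridge University Press, 2017.

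S. Goldwasser, G. N. Rothblum, J. Shafer and A. Yehudayoff. Interactive proofs for verifying machine learning. *ITCS*, 2021.

W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58:13–30, 1963.

L. A. Levin. One-way functions and pseudorandom generators. *Combinatorica*, 7:357–363, 1987.

## Appendix A: Proofs for bandits

### A.1 Proof of the upper bound

The verifier's samples are independent of the message, so we may condition on the report $\tilde u\in[0,1]^n$. Put $\Delta_i=|\tilde u_i-u_i|$. Call the report *faithful* if
$$|\pi\cdot\tilde u-\pi\cdot u|\le\varepsilon/2\qquad\text{for every $\sigma$-smooth }\pi .$$

Let $E$ be the event that $|\hat u_j-u_{i_j}|\le j/T$ in every round $j$. Apply Hoeffding's inequality to each round, conditionally on $i_j$. Since $s\ge2$, a union bound gives
$$\mathbb P[\text{not }E]\le\sum_{j\ge2}\frac{2}{(4j)^2}<\frac16. \tag{1}$$

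**Claim 3.** *If $\tilde u$ is not faithful, then the verifier rejects with probability at least $2/3$.*

*Proof.* Say that round $j$ *exposes* arm $i$ if $\Delta_i>3j/T$. Let $N_i$ be the number of rounds that expose arm $i$, and let $p_j$ be the fraction of arms that round $j$ exposes.

The rounds that expose arm $i$ are the first $N_i$ rounds, so
$$\Delta_i\le\frac{3(s+N_i)}{T}.$$
Indeed, either round $s+N_i$ does not expose $i$, or $s+N_i=T+1$ and the right side exceeds $1$.

Take a $\sigma$-smooth $\pi$ that violates faithfulness. Using $\sum_i\pi_i=1$ and $\pi_i\le\sigma$,
$$\frac{6s}{T}\;\le\;\frac\varepsilon2\;<\;\sum_i\pi_i\Delta_i\;\le\;\frac3T\Big(s+\sigma\sum_iN_i\Big).$$
Hence $\sigma\sum_iN_i>s\ge2n\sigma$. Counting in two ways the pairs $(j,i)$ in which $j$ exposes $i$, we get
$$\sum_jp_j=\frac1n\sum_iN_i>2. \tag{2}$$

The arms $i_j$ are independent and uniform. So the probability that no round draws an arm that it exposes is
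$$\prod_j(1-p_j)\le e^{-\sum_jp_j}<e^{-2}<\frac16 .$$
Together with (1), this shows that with probability at least $2/3$, the event $E$ holds and some round $j$ exposes $i_j$. In that round $|\hat u_j-\tilde u_{i_j}|>3j/T-j/T=2j/T$, so the verifier rejects. $\square$

*Proof of Theorem 1.*

**Soundness.** Claim 3 covers unfaithful reports. If $\tilde u$ is faithful and the verifier outputs $\pi_V$, then every $\sigma$-smooth $\pi$ satisfies
$$\pi\cdot u\;\le\;\pi\cdot\tilde u+\frac\varepsilon2\;\le\;\pi_V\cdot\tilde u+\frac\varepsilon2\;\le\;\pi_V\cdot u+\varepsilon. \tag{3}$$

**Completeness.** By Hoeffding's inequality, each of the honest prover's averages errs by more than $\varepsilon/32$ with probability at most $1/(6n)$. Rounding adds an error of at most $\varepsilon/32$. So by (1), with probability at least $2/3$, the event $E$ holds and $\Delta_i\le\varepsilon/16$ for all $i$.

Suppose this happens. Since $T\le13s/\varepsilon$, we have $\varepsilon/16\le s/T$. Every round therefore has $|\hat u_j-\tilde u_{i_j}|\le j/T+s/T\le2j/T$, and the verifier does not reject. The report is faithful, so the output is $\varepsilon$-optimal by (3).

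**Queries and communication.** The message consists of $n$ integers between $0$ and $32/\varepsilon$. The prover's query count and the nonadaptivity of both parties are immediate from the protocol. Since $\ln(4x)/x^2$ is decreasing for $x\ge1$, the verifier makes
$$\sum_{j=s}^T\Big\lceil\frac{T^2\ln(4j)}{j^2}\Big\rceil\;\le\;T+T^2\int_{s-1}^\infty\frac{\ln(4x)}{x^2}\,dx\;=\;T+T^2\cdot\frac{1+\ln(4s-4)}{s-1} \tag{4}$$
queries. This is $O(n\sigma\log(2n\sigma)/\varepsilon^2)$, because $T\le13s/\varepsilon$ and $2\le s\le3n\sigma$.

**Running time.** It remains to compute $\pi_V$. Go through the arms in decreasing order of $\tilde u_i$, and give each arm the smaller of $\sigma$ and the probability not yet assigned. This assigns all of it, since $n\sigma\ge1$. Let $\theta$ be the reported value of the last arm that receives positive probability. Arms above $\theta$ receive $\sigma$, and arms below $\theta$ receive $0$. So for every $\sigma$-smooth $\pi$,
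$$(\pi_V-\pi)\cdot\tilde u=\sum_i(\pi_{V,i}-\pi_i)(\tilde u_i-\theta)\ge0,$$
because each term is nonnegative. $\square$

### A.2 A remark on the original verifier

This subsection is not needed for either theorem. It shows that the same count proves the verifier of Christ et al. correct, when it is paired with the prover of Protocol 1. That prover differs from theirs only in its sample size and explicit rounding.

Let $L=\log_4(1/\varepsilon)+2$ and $\alpha_b=4^b\varepsilon/16$. For each $b=0,\dots,\lceil\log_4(1/\varepsilon)\rceil$, their verifier runs $a_b=\lceil4^{b+1}n\sigma L\ln6\rceil$ rounds. Each such round pulls a random arm $\lceil\ln(12La_b)/(2\alpha_b^2)\rceil$ times, and rejects if the average differs from the report by more than $2\alpha_b$. The rounds with index $b$ use $O(4^{-b}n\sigma L\log(n\sigma/\varepsilon)/\varepsilon^2)$ pulls, and summing over $b$ gives their query bound.

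Follow Appendix A.1 with $\alpha_b$ in place of $j/T$. A round with index $b$ is inaccurate with probability at most $1/(6La_b)$, and there are at most $L$ indices, so $E$ fails with probability at most $1/6$. Completeness follows as before, since $\varepsilon/16\le\alpha_b$.

For soundness, suppose $\Delta_i>\varepsilon/4$, and take the least $b\ge0$ with $\Delta_i\le4^b\varepsilon$. Then $\Delta_i>4\alpha_b$, so $N_i\ge a_b\ge8n\sigma\Delta_i/\varepsilon$. Thus every arm satisfies
$$\Delta_i\le\frac\varepsilon4+\frac{\varepsilon N_i}{8n\sigma}.$$
Averaging against a $\sigma$-smooth $\pi$ that violates faithfulness gives (2). The rest of the argument is unchanged.

## Appendix B: Proofs for games

*Proof of Theorem 2.* Faithfulness is now measured with $\eta/2$ in place of $\varepsilon$. A faithful report $\tilde v^\ell$ values every $\sigma$-smooth strategy to within $\eta/4$. So if $\pi_\ell$ is $\sigma$-smooth and $\tilde v^\ell$ is faithful, then
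$$|\tilde g_\ell-g_\ell|\le\eta/2. \tag{5}$$

**Completeness.** With the enlarged samples, the prover's and the verifier's failure probabilities in Appendix A.1 are each at most $1/(6k)$ per run. So with probability at least $2/3$, no run rejects and all reports are faithful. By (5), every $\tilde g_\ell$ is then at most $\varepsilon+\eta/2$, and the verifier accepts.

**Soundness.** Profiles that are not $\sigma$-smooth are always rejected. Otherwise, fix a player $\ell$ with $g_\ell>\varepsilon+\eta$, and condition on the message. If $\tilde v^\ell$ is faithful, then (5) gives $\tilde g_\ell>\varepsilon+\eta/2$, and the verifier rejects. If it is not faithful, then run $\ell$ rejects with probability at least $2/3$. This is Claim 3, whose proof uses the sample sizes only through (1), which still holds.

**Complexity.** There are $k$ runs, and their reports are sent together. In each run, the prover makes $O(n\log(2kn)/\eta^2)$ queries. The verifier's bound (4) grows by at most
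$$T^2\ln k\sum_{j\ge s}\frac1{j^2}\le\frac{T^2\ln k}{s-1}=O\Big(\frac{n\sigma\log k}{\eta^2}\Big).$$
Multiplying by $k$ gives the stated query bounds. Each $\tilde g_\ell$ is computed from the maximizer that run $\ell$ outputs, so the running times are polynomial. $\square$
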